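# Heterogeneous Treatment Effects with Invalid Instruments: An Order Condition for Curvature Identification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study causal inference when every instrument may be invalid and units select into treatment on heterogeneous gains. A nonlinear first stage then need not determine even the sign of the effect. We give a sharp condition that restores identification. Let $d\ge2$ be the number of continuous instruments and covariates. Suppose each unknown function in the outcome model has fewer than $d$ arguments, counting the selection variable. Then, for a generic propensity score, the marginal treatment effect is a Wald ratio of derivatives of the two observed regressions. In analytic models, such ratios are the only source of local identification. The violation form need not be known: a generic propensity score identifies the effect simultaneously over all forms built from finitely many smooth functions of fewer than $d$ variables. We give a consistent estimator for unknown forms. For known forms, we give root-$n$ confidence sets that stay valid under arbitrarily weak curvature.

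## 1 Introduction

Instrumental variables (IVs) permit causal inference under unmeasured confounding if they (A1) move the treatment, (A2) are unrelated to the confounders and (A3) have no direct effect on the outcome. The last two requirements are rarely beyond doubt. Guo, Zheng and Bühlmann (2022) proposed two-stage curvature identification (TSCI), which dispenses with both. Their premise is that the violation is simpler than the first stage, so the remaining part of the first stage can serve as an instrument.

Their argument uses two strong assumptions. The effect is constant, and the violation is spanned by a basis that the analyst supplies or selects from a list. They leave heterogeneous effects as an open problem. Under selection on gains, the mean outcome is a nonlinear function of the propensity score, and this nonlinearity competes with the one on which TSCI relies.

### 1.1 Our results and contribution

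We remove both assumptions. Our target is the marginal treatment effect (MTE) of the units who are indifferent about treatment. The results are as follows.

1. **Nonlinearity is not enough.** With a logit first stage and a linear violation, the same data can arise with all MTEs positive or with all negative (Proposition 1).
2. **An order condition replaces exclusion.** If each unknown function in the outcome model has fewer than $d$ arguments, a generic propensity score identifies the MTE by a Wald ratio (Theorem 1). One function of $d$ arguments can destroy identification.
3. **Wald ratios are complete.** In any analytic model of our class, either such a ratio exists or the MTE is locally unidentified almost everywhere (Theorem 2).
4. **The violation form can be unknown.** Identification holds in the union of all forms whose features are finite superpositions of smooth functions of fewer than $d$ variables (Theorem 3). This includes neural networks of any size with smooth activations.
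5. **The effect can be estimated.** We give confidence sets robust to weak curvature for known forms (Theorem 4) and a consistent estimator for unknown forms (Theorem 5).

The identification results extend to continuous treatments with nonlinear, heterogeneous responses.

### 1.2 Comparison to existing literature

With valid IVs, heterogeneous effects are identified by the results of Imbens and Angrist (1994), Heckman and Vytlacil (2005) and Imbens and Newey (2009). Scheidegger, Guo and Bühlmann (2026) and Yu (2026) add machine-learned first stages in that setting. Methods for invalid IVs typically assume a constant effect, as in TSCI, or that some IVs are valid (Kang et al., 2016; Sun, Liu and Tchetgen Tchetgen, 2023).

The closest work concerns selection models without exclusion. Escanciano, Jacho-Chávez and Lewbel (2016) obtain identification from nonlinearity when the outcome depends on a linear index. Pan et al. (2024) identify the MTE when the outcome regressions are linear and separable from the selection variable. Honoré and Hu (2020) derive bounds. For finitely many random coefficients, recovering them on level sets of a control variable is the idea of Masten and Torgovitsky (2016) and Newey and Stouli (2021). Proposition 1(a) parallels the criterion of Das, Newey and Vella (2003). To our knowledge, no earlier result covers violations that are nonparametric, interact with unobserved selection, and have unknown form.

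Our main tool is the count of Taylor coefficients that Hilbert (1902) used in posing his thirteenth problem, developed by Ostrowski (1920). Related ideas appear in work on linear superpositions (Vitushkin and Henkin, 1967) and on inverting generic differential operators (Gromov, 1986, Section 2.3.8). Theorem 2 uses Riquier–Janet theory. The estimator in Section 4.1 combines a standard one-step correction (Newey, 1994; Chernozhukov et al., 2018) with test inversion (Anderson and Rubin, 1949).

**Notation.** Smooth means $C^\infty$ and analytic means real analytic. Subscripts on $p,\mu,M,h$ denote partial derivatives in $z_i$ or $u$. For a given order $r$, write $\xi_p(z)=(\partial^ap(z))_{1\le|a|\le r}$. The formal adjoint of $L=\sum_ac_a\partial^a$ is $L^*\psi=\sum_a(-1)^{|a|}\partial^a(c_a\psi)$.

## 2 Invalid instruments and heterogeneous effects: modeling and identification

We observe i.i.d. copies of $(Y,D,Z)$ with $D\in\{0,1\}$. The vector $Z$ collects the proposed IVs and the continuous covariates. It has a positive density $\rho$ on a connected open set $\mathcal Z\subset\mathbb R^d$. Discrete covariates are conditioned on. We assume
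$$
D=\mathbf 1\{U\le p(Z)\},\qquad U\mid Z\sim{\rm Unif}(0,1),\qquad Y=Y(D),
$$
where the propensity score $p:\mathcal Z\to(0,1)$ is smooth. The potential outcomes $Y(0),Y(1)$ may depend on $Z$ directly and through confounders. Define
$$
{\rm MTE}(z,u)=\mathbf E[Y(1)-Y(0)\mid Z=z,U=u],\qquad \tau(z)={\rm MTE}(z,p(z)).
$$
Then $\mu(z)=\mathbf E[Y\mid Z=z]$ satisfies
$$
\mu(z)=M(z,p(z)),\qquad M(z,u)=\mathbf E[Y(0)\mid Z=z]+\int_0^u{\rm MTE}(z,t)\,dt. \tag{1}
$$
The functions $p$ and $\mu$ are observable, and the target is $\tau(z)=M_u(z,p(z))$. If $Z_1$ is a valid IV, then $M_1=0$ and $\tau=\mu_1/p_1$, which is the local IV formula of Heckman and Vytlacil.

### 2.1 Examples of effect identification without exclusion

Suppose for the moment that $M$ is smooth. Differentiating (1) twice gives
$$
\mu_{ij}=M_{ij}+\tau p_{ij}+M_{uu}p_ip_j+M_{iu}p_j+M_{ju}p_i. \tag{2}
$$

**Example 1 (linear violation).** Let $M(z,u)$ be affine in $z$, with coefficients that are arbitrary functions of $u$. For any vector $T$ with $T^\top\nabla p(z)=0$, (2) yields
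$$
\tau(z)=\frac{T^\top\nabla^2\mu(z)\,T}{T^\top\nabla^2p(z)\,T}
$$
whenever the denominator is nonzero. The identifying curvature is that of the level sets of $p$.

**Example 2 (additive violation).** Let $M(z,u)=\sum_{i=1}^dG_i(z_i,u)$ with $d\ge4$. Put
$$
Lh=p_3p_4h_{12}+p_1p_2h_{34}-p_2p_4h_{13}-p_1p_3h_{24}.
$$
The last three terms of (2) cancel in $L\mu$, so $\tau=L\mu/Lp$.

**Example 3 (one IV and one covariate).** Let $d=2$ and $M=G_1(z_1)+G_2(z_2)+G_3(u)$. Put
$$
Lh=(p_2\partial_1-p_1\partial_2)\{h_{12}/(p_1p_2)\}.
$$
The outer derivative annihilates functions of $p$, so again $\tau=L\mu/Lp$. Here $Lp=\partial_1\partial_2\log|p_1/p_2|$, the classical curvature expression of web geometry (Blaschke and Bol, 1938).

### 2.2 Model with a general class of violation forms

A *form* consists of smooth *features*: scalar functions $v_k$ and vector-valued functions $\varphi_k$ on $\mathcal Z$, for $1\le k\le J$. The vector $\varphi_k$ may be empty. The model $\mathcal M$ of the form is the linear space of functions
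$$
M(z,u)=\sum_{k\le J_0}v_k(z)G_k(\varphi_k(z))+\sum_{J_0<k\le J}v_k(z)G_k(\varphi_k(z),u). \tag{3}
$$
The $G_k$ are unknown. We require only that $G_k$ and $\partial_uG_k$ be continuous. We always assume that $\mathcal M$ contains the function $u$, so constant effects are allowed.

**Condition 1 (order condition).** Each $G_k$ has at most $d-1$ arguments, $u$ included.

This covers finite bases, additive models when $d\ge3$, and all interactions of order at most $d-2$. The baseline $\mathbf E[Y(0)\mid Z]$ may also contain functions of $d-1$ variables. It may therefore have the linear, polynomial and interaction violations of TSCI together with an arbitrary covariate effect.

### 2.3 Causal interpretation and the limits of nonlinearity

Suppose that selection is monotone in the sense of Imbens and Angrist, and that unit types are independent of $Z$. Suppose also that each unit's potential outcomes have the form $\sum_kv_k(z)g_k(\varphi_k(z))$, where the $g_k$ depend on the unit and the treatment arm. Then (3) holds, subject to continuity of the conditional means, however the $g_k$ are related to $U$. Model (3) also allows violations of (A2) of the same form.

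**Proposition 1.** *Let $M\in\mathcal M$.*

*(a) A function $M'\in\mathcal M$ is compatible with the distribution of $(Y,D,Z)$ if and only if $M'(z,p(z))=\mu(z)$ on $\mathcal Z$.*

*(b) Suppose the MTE is bounded and one of the following holds.*

- *(i) $p=F(a(z))$, where $a$ is bounded and $F:\mathbb R\to(0,1)$ is smooth with $F'>0$. The space $\mathcal M$ contains $a(z)$ and all $C^1$ functions of $u$.*
- *(ii) $\mathcal Z$ is a bounded box, and $p$ extends smoothly to its closure with $p_1>0$. The space $\mathcal M$ contains $z_1$ and all functions $G(z_2,\dots,z_d,u)$ with $G$ and $\partial_uG$ continuous.*

*Then the data are compatible both with an everywhere positive MTE and with an everywhere negative MTE.*

Case (i) includes logit and probit first stages with a linear violation, where TSCI does identify a constant effect. Case (ii) shows that $d-1$ cannot be raised in Condition 1. Adding one linear direct effect to the valid IV model destroys identification for every such $p$.

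## 3 Identification by curvature Wald ratios

Let $L$ be a linear differential operator with smooth coefficients on an open set $\mathcal U\subset\mathcal Z$. We call $L$ a *Wald operator* for $p$ if
$$
\int(L^*\psi)(z)\,M(z,p(z))\,dz=\int\psi(z)\,(Lp)(z)\,M_u(z,p(z))\,dz \tag{4}
$$
for all $M\in\mathcal M$ and $\psi\in C_c^\infty(\mathcal U)$. This says that $L\mu=\tau\,Lp$ in the sense of distributions. Since $\tau$ is continuous, it is then identified on the closure of $\{Lp\ne0\}$.

### 3.1 The order condition

Call a probability distribution on smooth propensity scores *diffuse* if $\xi_p(z)$ has a Lebesgue density for every $z$ and every $r$. An example is the logistic transform of a Gaussian process with squared-exponential covariance and any smooth mean. *Generic* means almost surely under every diffuse distribution.

**Theorem 1.** *Suppose the features are analytic and Condition 1 holds. Let $r=Jd$. There are functions $c_a(z,\xi)$, $|a|\le r$, and $\Delta(z,\xi)\ge0$ with the following properties. They are analytic in $z$, polynomial in $\xi$, and determined by the form.*

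*(a) For every $p$, the operator $L_p=\sum_ac_a(z,\xi_p(z))\partial^a$ is a Wald operator on $\mathcal Z$, and $L_pp=\Delta_p$, where $\Delta_p(z)=\Delta(z,\xi_p(z))$.*

*(b) $\Delta(z,\xi)>0$ for almost every $(z,\xi)$. For generic $p$ we have $\Delta_p>0$ almost everywhere, and $\tau$ is identified on all of $\mathcal Z$.*

The proof constructs $L_p$ from minors of an explicit matrix. The order $Jd$ is only an upper bound, as the examples show. The relevance condition $\Delta_p>0$ concerns the first stage alone. For analytic $p$, it suffices that it hold at one point.

Theorem 1 also yields an instrument with a causal interpretation. Fix $\psi\ge0$ in $C_c^\infty(\mathcal Z)$ and put $w=L_p^*\psi/\rho$. If $S=\int\psi\Delta_p>0$, then (4) gives
$$
\theta:=\frac{\mathbf E[w(Z)Y]}{\mathbf E[w(Z)D]}=\frac1S\int\psi(z)\Delta_p(z)\,\tau(z)\,dz. \tag{5}
$$
This IV estimand is a convex average of marginal effects, although no coordinate of $Z$ is a valid IV.

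### 3.2 A necessary and sufficient condition

The next result applies to a given $p$ and does not assume Condition 1.

**Theorem 2.** *Let $p$ and the features be analytic, and let $M\in\mathcal M$. Exactly one of the following holds.*

*(a) There is a Wald operator on $\mathcal Z$ with analytic coefficients and $Lp\not\equiv0$. Then $\tau$ is identified on $\mathcal Z$.*

*(b) Almost every $z_0$ has a neighborhood $\mathcal U$ such that the distribution of the data given $Z\in\mathcal U$ is compatible with every value of $\tau(z_0)$.*

The local IV formula is the first-order instance of (a). Case (b) is a local statement, and comparisons between distant values of $Z$ may still be informative there.

### 3.3 Unknown violation forms

Call a function of $z$ *simple* if it is computed from the coordinates by finitely many *gates*. A gate is a sum, a product, or a smooth function of at most $d-1$ previously computed values. Polynomials and feedforward networks with smooth activations are simple.

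Let $\mathcal M_*$ be the union of the models $\mathcal M$ over all forms that have simple features and satisfy Condition 1. In $\mathcal M_*$, the number of terms, the architecture and the gates are all unknown and unbounded.

**Condition 2.** No nonzero polynomial with integer coefficients in finitely many derivatives of $p$ vanishes on a nonempty open subset of $\mathcal Z$.

**Theorem 3.** *Condition 2 holds for generic $p$. Under Condition 2, any $M,M'\in\mathcal M_*$ with $M(z,p(z))=M'(z,p(z))$ on $\mathcal Z$ satisfy $M_u(z,p(z))=M'_u(z,p(z))$ on $\mathcal Z$. Hence $\tau$ is identified in $\mathcal M_*$.*

This makes the premise that violations are simpler than the first stage into a sufficient condition, with no reference to a basis.

Some condition on $p$ is necessary, because a simple $p$ has $u-p(z)\in\mathcal M_*$. Such a $p$ can still identify $\tau$ for a given form, as in Section 2.1. Smoothness of the gates cannot be weakened to continuity either. With continuous gates, every continuous function on a cube would be simple (Kolmogorov, 1957).

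### 3.4 Effects away from the margin and continuous treatments

**Corollary 1.** *Suppose $\tau$ is identified on $\mathcal Z$ in the model $\mathcal M$.*

*(a) In the models of Examples 1 and 3, ${\rm MTE}(z,u)$ is identified for all $z\in\mathcal Z$ and $u\in p(\mathcal Z)$. If $p(\mathcal Z)=(0,1)$, so is $\mathbf E[Y(1)-Y(0)\mid Z]$.*

*(b) In the additive model of Example 2, with any $d\ge3$, suppose the level sets of $p$ are connected. Let $B_u$ be the product of the coordinate projections of $\{p=u\}$. Then the MTE is identified on the interior of $\{(z,u):z\in B_u\cap\mathcal Z\}$.*

Now let $D$ be continuous and strictly increasing in $U$ given $Z$, as in Imbens and Newey (2009). Suppose that $m(t,z,u)=\mathbf E[Y(t)\mid Z=z,U=u]$ is $C^1$ in $(t,u)$ and that $m(t,\cdot,\cdot)\in\mathcal M$. Suppose also that $p^t(z)=\mathbb P(D\le t\mid Z=z)\in(0,1)$ is smooth in $(t,z)$. Then
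$$
\mu^t(z):=\mathbf E[Y\mid D=t,Z=z]=m(t,z,p^t(z)),
$$
which is equation (1) for each $t$. Theorems 1, 2(a) and 3, applied to $p^t$, therefore identify $\partial_um(t,z,p^t(z))$. By the chain rule, they also identify the local average response
$$
\partial_tm(t,z,p^t(z))=\partial_t\mu^t(z)-\partial_tp^t(z)\,\partial_um(t,z,p^t(z)).
$$

## 4 Two-stage estimation

We return to a binary treatment and write $\eta=(p,\mu)^\top$.

### 4.1 Known form: bias correction and generalized IV strength

Let $L_p$ be a Wald operator of order at most $r$, with coefficients smooth in $z$ and polynomial in $\xi_p(z)$, and with $\Delta_p=L_pp\ge0$. Theorem 1 supplies one. The examples also do, after clearing denominators and multiplying by $Lp$. The quantity $S$ in (5) is our generalized IV strength.

For $b\in\mathbb R$, define
$$
\Phi_b(\eta)=\int\psi\,L_p(\mu-bp)\,dz=(\theta-b)S.
$$
Write the integrand as $\psi F_b$, where $F_b$ is polynomial in the derivatives of $\eta$. The first variation of $\Phi_b$ in a direction $\zeta$ is $\int e_b(\eta)^\top\zeta$, with
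$$
e_b(\eta)=\sum_{|a|\le r}(-1)^{|a|}\partial^a\Big\{\psi\,\frac{\partial F_b}{\partial(\partial^a\eta)}\Big\}.
$$

In the first stage, learn $\hat\eta$ and $\hat\rho$ from one half of the data by any method. In the second stage, use the other $n$ observations to compute
$$
\Gamma_i(b)=\frac{e_b(\hat\eta)(Z_i)^\top\{(D_i,Y_i)^\top-\hat\eta(Z_i)\}}{\hat\rho(Z_i)},\qquad
\hat\Phi_b=\Phi_b(\hat\eta)+\frac1n\sum_{i=1}^n\Gamma_i(b).
$$
Let $\hat s(b)$ be the sample standard deviation of the $\Gamma_i(b)$, and let $z_{\alpha/2}$ be the upper $\alpha/2$ normal quantile. Report
$$
{\rm CI}=\big\{b:\ \sqrt n\,|\hat\Phi_b|\le z_{\alpha/2}\,\hat s(b)+1/\log n\big\}.
$$

### 4.2 Data-dependent selection of the form

Let $\mathcal Z$ be bounded. Fix sets $\mathcal C_1\subset\mathcal C_2\subset\cdots\subset\mathcal M_*$ that are compact in the norm $\sup|M|+\sup|M_u|$, with $M$ and $M_u$ continuous on $\bar{\mathcal Z}\times[0,1]$.

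For example, $\mathcal C_k$ may contain the models with at most $k$ terms and $k$ gates that satisfy two bounds. Each $G$ and $\partial_uG$ in (3) is $k$-Lipschitz and bounded by $k$. Each gate $g$ other than a sum or product has $|\partial^ag|\le k^{|a|+1}a!$. Compactness then follows from the Arzelà–Ascoli theorem.

Given a tolerance $\varepsilon_n\to0$, find the smallest $k$ for which some $\hat M\in\mathcal C_k$ satisfies
$$
\|\hat M(\cdot,\hat p)-\hat\mu\|_{L^1(\mathcal Z)}\le\varepsilon_n .
$$
Report $\hat\tau=\hat M_u(\cdot,\hat p)$.

## 5 Theoretical justification

The following conditions are imposed on a fixed neighborhood of the support of $\psi$, with constants $C,\delta>0$.

**(R1)** $|Y|\le C$, $|\tau|\le C$, $1/C\le\rho\le C$ and $\|\eta\|_{C^r}\le C$.

**(R2)** With probability tending to one, $\|\hat\eta\|_{C^{2r}}\le C$, $\hat\rho\ge1/C$, and
$$
\|\hat\eta-\eta\|_{C^r}+\|\hat\rho-\rho\|_\infty\le n^{-1/4-\delta}.
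$$

Kernel estimators attain the rates in (R2) when $p,\mu,\rho$ are bounded in $C^s$ with $s>2r+d/2$ (cf. Stone, 1982). In Examples 1 and 2, $r=2$. Neither condition restricts the strength $S$.

**Theorem 4.** *Let $\mathcal P$ be a family of distributions with $M\in\mathcal M$ on which (R1) and (R2) hold uniformly. If $S=0$, let $\theta$ be any number in $[-C,C]$. Then*
$$
\liminf_{n\to\infty}\ \inf_{\mathcal P}\ \mathbb P(\theta\in{\rm CI})\ge1-\alpha .
$$
*Along any sequence in $\mathcal P$ with $\sqrt nS\to\infty$,*
$$
\sup_{b\in{\rm CI}}|b-\theta|=O_p\big(1/(\sqrt nS)\big).
$$

For the unknown form we use the following condition.

**(R3)** $M\in\bigcup_k\mathcal C_k$, $\hat p$ takes values in $[0,1]$, and $\|\hat p-p\|_{L^1}+\|\hat\mu-\mu\|_{L^1}=o_p(\varepsilon_n)$.

**Theorem 5.** *Under Condition 2 and (R3), $\|\hat\tau-\tau\|_{L^1(\mathcal Z)}\to0$ in probability.*

Theorem 5 needs no separation between the candidate forms and does not require that the true form be selected.

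## 6 Conclusion and discussion

Curvature identification extends to selection on heterogeneous gains and to unknown violation forms. The relevant curvature is $Lp$ for a Wald operator $L$. It is generically nonzero when every unknown function in the outcome model has fewer arguments than the propensity score.

The results have limits. The order condition needs at least two continuous variables. The operators for large forms can involve high derivatives, so Theorem 4 is most usable for forms like those in Section 2.1. For unknown forms we prove pointwise consistency only, with no rate or efficient algorithm. We have not studied finite-sample performance.

## Appendix A: Proofs

### A.1 Two lemmas

**Lemma 1.** *Let $L$ have smooth coefficients on $\mathcal U$. Suppose $L[M(\cdot,p)]=\Delta\,M_u(\cdot,p)$ on $\mathcal U$ for every $M\in\mathcal M$ with smooth $G_k$. Then $\Delta=Lp$, and $L$ is a Wald operator on $\mathcal U$.*

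*Proof.* Taking $M=u$ gives $\Delta=Lp$. Integration by parts gives (4) when the $G_k$ are smooth.

For general $G_k$, mollify each one. The support of $\psi$ is compact, and so are its images under $\varphi_k$ and under $p$, the latter inside $(0,1)$. On these sets, the mollified $G_k$ and $\partial_uG_k$ converge uniformly. Both sides of (4) therefore converge. ∎

For the next lemma assume Condition 1. By adding constant features, we may suppose that each $G_k$ has exactly $d-1$ arguments. Fix $r\ge1$ and put
$$
n_r=\binom{r+d-1}{d-1},\qquad N=\binom{r+d}{d}=\frac{r+d}{d}\,n_r .
$$
The vector $\xi=\xi_p(z)$ has $N-1$ entries.

Let $y=y(z)$ list the derivatives of order at most $r$ of all features at $z$. For smooth $G_k$, let $x\in\mathbb R^{Jn_r}$ list their derivatives of order at most $r$, evaluated at $\varphi_k(z)$ or $(\varphi_k(z),p(z))$. The chain rule gives
$$
(\partial^a\mu(z))_{|a|\le r}=A(y,\xi)\,x,\qquad M_u(z,p(z))=\beta(y)^\top x. \tag{6}
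$$
The entries of the matrix $A$ are polynomials with integer coefficients. The entries of $\beta$ are zeros and values $v_k(z)$.

**Lemma 2.** *There is a vector $R(x,y)$ of $N-1$ rational functions, with rational coefficients and with powers of $\beta^\top x$ as denominators, that has the following property. If $\beta(y)^\top$ is not in the row space of $A(y,\xi)$, then $\xi=R(x,y)$ for some $x$ with $\beta(y)^\top x\ne0$.*

*Proof.* If $\beta^\top$ is not in the row space, there is an $x$ with $Ax=0$ and $\beta^\top x\ne0$.

For $1\le|a|\le r$, the only term of $\partial^a[M(z,p(z))]$ containing a derivative of $p$ of order $|a|$ is $M_u\,\partial^ap$. Row $a$ of the equation $Ax=0$ therefore reads
$$
(\beta^\top x)\,\xi_a+P_a\big(x,y,(\xi_{a'})_{|a'|<|a|}\big)=0
$$
for a polynomial $P_a$ with integer coefficients. Solving recursively in $|a|$ defines $R$. ∎

### A.2 Proof of Proposition 1

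(a) Necessity is equation (1). For sufficiency, put $M^\circ=M'-M$, so that $M^\circ(z,p(z))=0$. Define
$$
Y'(0)=Y(0)-D\,M_u^\circ(Z,U),\qquad Y'(1)=Y(1)+(1-D)\,M_u^\circ(Z,U).
$$
Only unobserved outcomes have changed, so $Y'(D)=Y$. The new MTE is $M_u+M^\circ_u=M'_u$. The new baseline is
$$
M(z,0)-\int_0^{p(z)}M_u^\circ(z,t)\,dt=M(z,0)+M^\circ(z,0)=M'(z,0).
$$
Hence the modified model has the function $M'$ and the same observed data.

(b) In case (i), let $H\in C^1[0,1]$ have $H'>0$ and agree with $F^{-1}$ on the closure of $p(\mathcal Z)$. Put $M^\circ=H(u)-a(z)$.

In case (ii), let $H(z_2,\dots,z_d,\cdot)$ be the inverse of $z_1\mapsto p(z)$, continued linearly beyond its range. Put $M^\circ=H-z_1$.

In both cases $M^\circ\in\mathcal M$, $M^\circ(z,p(z))=0$ and $\inf M^\circ_u>0$. Apply (a) to $M+cM^\circ$ with $c$ large and of either sign. ∎

### A.3 Proof of Theorem 1

With $r=Jd$ we have $N=(J+1)n_r$. Since $d\ge2$, we have $n_r\ge2$, so $Jn_r<N-1$.

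Fix $z$. By Lemma 2, the set of $\xi$ for which $\beta^\top$ is outside the row space of $A$ lies in the image of a smooth map from an open subset of $\mathbb R^{Jn_r}$ into $\mathbb R^{N-1}$. This set is therefore Lebesgue null.

Let $\varrho$ be the maximal rank of $A(y(z),\xi)$ over all $(z,\xi)$. Let $\tilde A$ be $A$ with the row $\beta^\top$ appended. Every minor of $\tilde A$ of size $\varrho+1$ vanishes identically. Otherwise it would be nonzero on an open set of $(z,\xi)$, and on that set $\beta^\top$ would be outside the row space of $A$. This contradicts the previous paragraph.

Take a minor $\kappa$ of $A$ of size $\varrho$, with row set $I$. Border it by the row $\beta^\top$ and by any column $l$. The resulting determinant vanishes. Expanding it along column $l$ gives
$$
\kappa\,\beta_l=\sum_{a\in I}\gamma_aA_{al},
$$
where the signed cofactors $\gamma_a$ do not depend on $l$. Multiply by $\kappa$ and sum over all such minors. This yields
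$$
\Delta\,\beta^\top=c^\top A,\qquad \Delta=\sum_\kappa\kappa^2,
$$
with $c$ and $\Delta$ analytic in $z$ and polynomial in $\xi$. By (6), $L_p\mu=\Delta_p\tau$ for smooth $G_k$. Lemma 1 proves (a).

By the choice of $\varrho$, $\Delta$ is not identically zero. It is analytic on the connected set $\mathcal Z\times\mathbb R^{N-1}$, so its zero set is null.

Hence, under a diffuse distribution, $\mathbb P(\Delta_p(z)=0)=0$ for almost every $z$. By Fubini's theorem, almost surely $\Delta_p>0$ almost everywhere. Equation (4) and continuity then determine $\tau$ on $\mathcal Z$. ∎

### A.4 Proof of Theorem 2

Let $\mathbb K$ be the field of quotients of analytic functions on $\mathcal Z$. Call a set *exceptional* if it is contained in the zero set of a nonzero analytic function. Finite unions of exceptional sets are exceptional, and exceptional sets are null.

We use the following classical result (Riquier, 1910; Janet, 1929; see Robertz, 2014, Chapter 2).

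**Lemma 3 (Riquier–Janet).** *Let $E,E_1,\dots,E_m$ be linear differential operators with coefficients in $\mathbb K$, mapping $\mathbb R^J$-valued functions to scalar functions. At least one of the following holds.*

- *$E=\sum_iL_iE_i$ for scalar differential operators $L_i$ with coefficients in $\mathbb K$.*
- *For every $z_0$ outside an exceptional set, there is an analytic $H$ near $z_0$ with $E_iH=0$ for all $i$ and $(EH)(z_0)\ne0$.*

Indeed, if the first alternative fails, the normal form of $E$ modulo a degree-compatible Janet basis is a nonzero combination of parametric derivatives. Riquier's existence theorem gives an analytic solution with one of these equal to one at $z_0$ and all others zero.

Discard any term of (3) with $v_k\equiv0$. By Proposition 1(a), statement (b) follows once we find, for every nonexceptional $z_0$, an $M^\circ\in\mathcal M$ with
$$
M^\circ(z,p(z))=0\ \text{ near }z_0,\qquad M_u^\circ(z_0,p(z_0))\ne0. \tag{7}
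$$
It suffices to define the $G_k$ locally, since cutoff functions extend them.

First suppose that, for some $k>J_0$, $\nabla p$ lies in the $\mathbb K$-row space of the Jacobian of $\varphi_k$. By the constant rank theorem, $p=g(\varphi_k)$ with $g$ smooth near any nonexceptional point. Then $M^\circ=v_k\{u-g(\varphi_k)\}$ satisfies (7).

Otherwise, for each $k>J_0$ there is a vector field $X_k$ over $\mathbb K$ with $X_k\varphi_k=0$ and $X_kp=1$. Put $\Psi_k=\varphi_k$ for $k\le J_0$, and $\Psi_k=(\varphi_k,p)$ for $k>J_0$. Let $V_{k1},V_{k2},\dots$ be vector fields forming a $\mathbb K$-basis of the kernel of the Jacobian of $\Psi_k$.

Near a nonexceptional point, the constant rank theorem shows that a smooth $H_k$ satisfies $V_{kl}H_k=0$ for all $l$ exactly when $H_k=G_k\circ\Psi_k$ for a smooth $G_k$. In that case $X_kH_k=(\partial_uG_k)\circ\Psi_k$ for $k>J_0$.

Apply Lemma 3 to the operators
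$$
H\mapsto V_{kl}H_k,\qquad H\mapsto\sum_kv_kH_k,\qquad EH=\sum_{k>J_0}v_kX_kH_k .
$$

- In the second alternative, the solution $H$ defines an $M^\circ$ satisfying (7).
- In the first alternative, substitute $H_k=G_k\circ\Psi_k$ with any smooth $G_k$. The terms $V_{kl}H_k$ vanish. So there is a fixed operator $L'$ over $\mathbb K$ with $M_u(\cdot,p)=L'[M(\cdot,p)]$ off an exceptional set. Multiply by a common denominator $\Delta\not\equiv0$ of its coefficients. The identity extends to $\mathcal Z$ by continuity, and Lemma 1 gives (a).

Finally, (a) determines $\tau(z_0)$ from any neighborhood of a point with $Lp(z_0)\ne0$. Thus (a) and (b) exclude each other. ∎

### A.5 Proof of Theorem 3

There are countably many polynomials $Q\ne0$ with integer coefficients. Under a diffuse distribution, $Q(\xi_p(z))\ne0$ almost surely for each $Q$ and each rational $z\in\mathcal Z$. Hence Condition 2 holds almost surely.

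Now put $M^\circ=M-M'$. Concatenating the two forms shows that $M^\circ$ belongs to the model of a single form with simple features satisfying Condition 1. Say this form has $J$ terms and uses $K$ gates other than sums and products. Take $r=(J+K+2)d$, so that $N=(J+K+3)n_r$.

Let $t$ list the point $z$ and the derivatives of order at most $r$ of the $K$ gates, evaluated at their inputs. It has at most $d+Kn_r$ entries. By the chain rule, $y=y(t)$ is a polynomial map with integer coefficients that depends only on the architecture.

The $N-1$ entries of $R(x,y(t))$ are rational functions over $\mathbb Q$ of at most $(J+K)n_r+d$ variables. Since $n_r\ge d\ge2$, this number is less than $N-1$. The entries are therefore algebraically dependent: there is an integer polynomial $Q\ne0$ with $Q(R(x,y(t)))\equiv0$.

By Lemma 2, at every $z\in\mathcal Z$,
$$
\beta^\top\notin\text{row space of }A\quad\Longrightarrow\quad Q(\xi_p(z))=0. \tag{8}
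$$

Evaluate $A$ and $\tilde A$ at $(y(z),\xi_p(z))$. Their ranks are bounded, integer-valued and lower semicontinuous in $z$. They are therefore both locally constant on a dense open set $\mathcal Z_0$.

If the two ranks differed at a point of $\mathcal Z_0$, then (8) would make $Q(\xi_p)$ vanish on an open set. This contradicts Condition 2, so the ranks agree on $\mathcal Z_0$.

Near any point of $\mathcal Z_0$, Cramer's rule now gives a smooth $c(z)$ with $c^\top A=\beta^\top$. By (6) and Lemma 1, $L=\sum_ac_a\partial^a$ is a Wald operator there, with $Lp=1$.

Since $M^\circ(z,p(z))=0$, equation (4) gives $M_u^\circ(z,p(z))=0$ on $\mathcal Z_0$. By continuity this holds on $\mathcal Z$. ∎

### A.6 Proof of Corollary 1

Let $M^\circ\in\mathcal M$ vanish on the graph of $p$. By assumption and Proposition 1(a), so does $M_u^\circ$. In Example 3, $M^\circ_u$ depends only on $u$, which proves the claim.

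For the other models, fix $z^\circ$ and $u=p(z^\circ)$. The mean value theorem and continuity of $M^\circ_u$ give
$$
M^\circ(z,u)=M^\circ(z,u)-M^\circ(z,p(z))=o(\|z-z^\circ\|).
$$
Thus $M^\circ(\cdot,u)$ and its gradient vanish at every point of $\{p=u\}$.

An affine function with this property is zero. The set $p(\mathcal Z)$ is a nondegenerate interval, since otherwise $\tau$ would not be identified. Differentiating in $u$ proves (a).

If $M^\circ=\sum_iG_i(z_i,u)$, then each $G_i(\cdot,u)$ has zero derivative on the $i$-th projection of $\{p=u\}$. That projection is an interval. So $M^\circ(\cdot,u)$ is constant on $B_u$, and hence zero there. Differentiating in $u$ at interior points proves (b). ∎

### A.7 Proof of Theorem 4

Condition on the first-stage sample and work on the event in (R2). All constants below are uniform over $\mathcal P$.

Since $\hat\eta$ is bounded in $C^{2r}$, both $|e_b(\hat\eta)|$ and $|\Gamma_i(b)|$ are $O(1+|b|)$. The conditional bias $\mathbf E\hat\Phi_b-\Phi_b(\eta)$ equals
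$$
\Big\{\Phi_b(\hat\eta)+\int e_b(\hat\eta)^\top(\eta-\hat\eta)-\Phi_b(\eta)\Big\}
+\int e_b(\hat\eta)^\top(\eta-\hat\eta)\Big(\frac\rho{\hat\rho}-1\Big).
$$
By Taylor's theorem for the polynomial $F_b$ and integration by parts, the term in braces is $O\{(1+|b|)\|\hat\eta-\eta\|_{C^r}^2\}$. The second term is a product of two estimation errors. The bias is therefore $O\{(1+|b|)n^{-1/2-2\delta}\}$.

Take $b=\theta$. Then $\Phi_\theta(\eta)=0$ and $|\theta|\le C$, so $\sqrt n$ times the bias is $o(1/\log n)$. Let $s^2$ be the conditional variance of $\Gamma_i(\theta)$. There are two cases.

- If $s\ge n^{-1/4}$, the summands are bounded, so the Berry–Esseen error is $O(1/(s\sqrt n))=o(1)$. Also $\hat s(\theta)^2/s^2-1=O_p(1/(s\sqrt n))$. Coverage is at least $1-\alpha-o(1)$.
- If $s<n^{-1/4}$, Chebyshev's inequality gives $\sqrt n\,|\hat\Phi_\theta-\mathbf E\hat\Phi_\theta|=O_p(n^{-1/4})=o_p(1/\log n)$. Coverage tends to one.

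For the size of the set, note that $\hat\Phi_b$ and $\Gamma_i(b)$ are affine in $b$. Uniformly in $b$,
$$
\hat\Phi_b=(\theta-b)S+(1+|b|)\,O_p(n^{-1/2}),\qquad \hat s(b)=O(1+|b|).
$$
Every $b\in{\rm CI}$ thus satisfies $\sqrt nS\,|b-\theta|\le O_p(1)\,(1+|b-\theta|)$. The claim follows when $\sqrt nS\to\infty$. ∎

### A.8 Proof of Theorem 5

Let $M\in\mathcal C_{k_0}$. Then
$$
\|M(\cdot,\hat p)-\hat\mu\|_{L^1}\le\sup|M_u|\,\|\hat p-p\|_{L^1}+\|\hat\mu-\mu\|_{L^1}=o_p(\varepsilon_n).
$$
So with probability tending to one, the search stops by step $k_0$ and $\hat M\in\mathcal C_{k_0}$. Since $|M'_u|$ is uniformly bounded over $M'\in\mathcal C_{k_0}$, it follows that $\|\hat M(\cdot,p)-\mu\|_{L^1}\to0$ in probability.

The map $M'\mapsto\|M'(\cdot,p)-\mu\|_{L^1}$ is continuous on the compact set $\mathcal C_{k_0}$. By Theorem 3, it vanishes only where $M'_u(\cdot,p)=\tau$. Compactness gives $\sup_z|\hat M_u(z,p(z))-\tau(z)|\to0$ in probability.

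Finally, the functions $M'_u$, $M'\in\mathcal C_{k_0}$, are uniformly bounded and equicontinuous. Replacing $p$ by $\hat p$ therefore changes $\hat M_u(\cdot,p)$ by $o_p(1)$ in $L^1$. ∎
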